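\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Optimality of Rademacher Multipliers in the Dependent Wild Bootstrap for Estimating Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The dependent wild bootstrap leaves the marginal law of its multipliers free, and first-order theory cannot rank the choices. This paper ranks them. We study two-sided tests with a fixed number of draws and heteroskedasticity- and autocorrelation-consistent (HAC) studentization, in weakly dependent and possibly nonstationary estimating equations. Up to $O(T^{-1+\eta})$, for every $\eta>0$, the size equals the size under independent Gaussian data plus a bias term that involves the multipliers only through their covariance. We compute the Gaussian size to order $b/T$, where $b$ is the bandwidth, for a general multiplier process. At levels below $8.3\%$ and with enough draws, Rademacher multipliers reject less often than all competitors in a class that contains the Gaussian and Mammen multipliers with the same covariance. The ranking does not depend on the skewness, kurtosis or autocorrelation of the data, and the threshold is sharp. Multiplying all Rademacher draws by one additional draw removes the distortion to all orders in $b/T$. At $b=T^{1/3}$ and with a positive semi-definite kernel, this lowers the size error from order $T^{-2/3}$ to $O(T^{-1+\eta})$.
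\end{abstract}

\section{Introduction}

Every wild bootstrap requires a choice of multiplier distribution. Liu (1988) and Mammen (1993) proposed laws with unit third moment, which reproduce skewness. Davidson and Flachaire (2008) recommended the Rademacher law instead. For independent observations or clusters, the Edgeworth expansions of Kline and Santos (2012) and Djogbenou, MacKinnon and Nielsen (2019) compare such choices, and the comparison involves the third and fourth moments of the scores.

With serial dependence, the dependent wild bootstrap (DWB) of Shao (2010) uses autocorrelated multipliers, often Gaussian ones. Nishi and Yamagata (2026), henceforth NY, construct dependent multipliers with any two-point law and prove first-order validity for estimating equations. In their simulations, Rademacher multipliers control size better than Gaussian and Mammen multipliers whose covariance is matched to theirs. All three are first-order equivalent, and NY leave the higher-order analysis open. This paper shows that the Rademacher advantage is a general property of the DWB.

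Our first result is an invariance principle for size (Theorem~\ref{thm:inv}). Up to $O(T^{-1+\eta})$, a two-sided DWB test has the size it would have with independent Gaussian scores, plus an explicit bias term that does not involve the marginal law of the multipliers. Non-Gaussianity, nonlinearity and parameter estimation all fall into the remainder.

The second result is the Gaussian size to order $b/T$, in closed form (Theorem~\ref{thm:exp}). It implies that, for a given covariance, Rademacher multipliers uniquely minimize the null rejection probability in a wide class (Theorem~\ref{thm:opt}). The explanation is simple. A multiplier whose modulus varies makes the bootstrap sample heteroskedastic. This thins the tails of a studentized mean and makes the critical value too small. The effect has order $b/T$, so it dominates those of skewness and kurtosis, which are $O(T^{-1+\eta})$. It has this sign at levels below $2\Phi(-\sqrt3)\approx8.3\%$, the threshold that Bakirov and Sz\'ekely (2006) found for the classical $t$-test and that Ibragimov and M\"uller (2010) use.

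The formula also shows that no marginal law removes the $b/T$ term from the usual scheme (Corollary~\ref{cor:nogo}). A change of scheme does remove it. If every Rademacher draw is multiplied by one common extra draw, the size error becomes $O(T^{-1+\eta}+b^{-1-q})$ for a kernel of order $q$ (Theorem~\ref{thm:anchor}). The extra draw is the device of Besag and Clifford (1989), in the form given by Ramdas, Barber, Cand\`es and Tibshirani (2023). Their argument gives exactness under sign symmetry. Our contribution is its accuracy for skewed, autocorrelated and estimated scores, where that symmetry fails.

Other higher-order results for HAC inference concern different procedures. G\"otze and K\"unsch (1996) treat the block bootstrap, and Lahiri (2010) expands the distribution of the studentized statistic. Jansson (2004), Sun, Phillips and Jin (2008) and Zhang and Shao (2013) obtain errors at or near $1/T$ for fixed-smoothing inference in stationary Gaussian location models. Casini (2024) shows that fixed-$b$ statistics are not pivotal under nonstationarity. Inoue and Shintani (2006) bring the block bootstrap error close to $1/T$ in stationary linear models, using kernels of order above two, which are not positive semi-definite. Canay, Santos and Shaikh (2021) exploit the group structure of Rademacher weights with few clusters. To our knowledge, no earlier work expands the size of the DWB as a function of the multiplier law.

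The proofs condition on the multipliers rather than on the data. With finitely many draws, the observed and bootstrap statistics form a fixed-dimensional function of the data. No Edgeworth expansion of the bootstrap distribution is then needed, and discrete multipliers cause no difficulty. The tools are classical: Stein's local expansion, Slepian's interpolation and Malliavin's integration by parts.

Section~\ref{sec:setup} gives the framework and Section~\ref{sec:tests} the bootstrap tests. Section~\ref{sec:results} states the results, and Section~\ref{sec:mc} compares them with NY's simulations. The longer proofs are in the Appendix.

\section{Setup and Framework}\label{sec:setup}

Let $\hat\psi=(\hat\psi_1,\ldots,\hat\psi_T)'$ be scalar estimated scores for a single restriction. All statements concern the null hypothesis unless noted otherwise.

\subsection{HAC studentization}

Let $M=I-\one\one'/T$ and $W_{ts}=w\{(t-s)/b\}$, where $w$ is a kernel and $b=b_T$ a bandwidth. Put $\eps=b/T$ and $\tau=T^{-1/2}$. For $y\in\mathbb R^T$ define
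\[
N(y)=\tau\one'y,\qquad Q(y)=T^{-1}y'MWMy,\qquad z(y)=N(y)/\sqrt{Q(y)},
\]
with $z(y)=0$ if $Q(y)\le0$. The observed statistic is $z_0=z(\hat\psi)$.

\subsection{Examples}\label{sec:examples}

Consider generalized method of moments (GMM) estimation with moments $g_t(\theta)$ and a fixed positive-definite weighting matrix $J$. Write $\theta=(\theta_1',\theta_2)'$, and let the null fix the scalar $\theta_2$. Let $\hat\theta$ be the restricted or the unrestricted estimator, and let $\hat G=(\hat G_1,\hat G_2)$ be the sample Jacobian at $\hat\theta$.

\paragraph{Restricted statistic.} Take $\hat\psi_t=\hat a'g_t(\hat\theta)$, where $\hat a=-J\{\hat G_2-\hat G_1(\hat G_1'J\hat G_1)^{-1}\hat G_1'J\hat G_2\}$. Then $z_0$ is NY's one-step statistic $\tilde z_{LM}$.

\paragraph{Unrestricted statistic.} Take $\hat\psi_t=\hat a'g_t(\hat\theta)+\hat\theta_2-\theta_{2,0}$, where $\hat a'$ is the last row of $-(\hat G'J\hat G)^{-1}\hat G'J$. Then $z_0$ is NY's $\hat z_W$.

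\medskip\noindent Least squares and smooth $M$-estimation are the just-identified cases.

\section{Dependent Wild Bootstrap Tests}\label{sec:tests}

\subsection{Multipliers}

A multiplier process $\xi=(\xi_t)_{t\le T}$ is independent of the data and satisfies $\E\xi_t=0$ and $\E\xi_t^2=1$. Define
\[
K_{ts}=\E\xi_t\xi_s,\qquad V_{ts}=\Cov(\xi_t^2,\xi_s^2),\qquad S_{ts}=\E\xi_t\xi_s^2 .
\]
We call $\xi$ \emph{Rademacher} if $\xi_t^2\equiv1$, in which case $V=S=0$.

We call $\xi$ a \emph{scale family} if $\xi_t=\xi(t/b)$ for a fixed stationary process $\xi(\cdot)$, where the covariance functions $k$ of $\xi(\cdot)$ and $v$ of $\xi^2(\cdot)$ are continuous and $k$ decays exponentially. NY's two-point multipliers have this form. They threshold a Gaussian process with covariance $e^{-x^2}$, and in the Rademacher case $k(x)=r_0(x):=(2/\pi)\arcsin(e^{-x^2})$.

\subsection{Three resampling schemes}

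Fix the number of draws $B$. The bootstrap statistics are $z_j=z(P_j\hat\psi)$ for $j=1,\ldots,B$, with $P_j$ chosen in one of three ways.
\begin{itemize}
\item \emph{Null-imposed:} $P_j=\diag(\xi^j)$, where $\xi^1,\ldots,\xi^B$ are independent copies of $\xi$.
\item \emph{Centered:} $P_j=\diag(\xi^j)M$, with the same $\xi^j$. This is NY's direct bootstrap.
\item \emph{Anchored:} $P_j=\diag(\xi^j)$ with $\xi^j_t=s^0_ts^j_t$, where $s^0,\ldots,s^B$ are independent copies of a Rademacher process. Here $K$ denotes the covariance of the product $\xi^j$.
\end{itemize}

The \emph{symmetric} test rejects if fewer than $r=\alpha(B+1)$ of $|z_1|,\ldots,|z_B|$ are at least $|z_0|$. The \emph{equal-tail} test rejects if fewer than $r=\alpha(B+1)/2$ of the $z_j$ are at least $z_0$, or fewer than $r$ are at most $z_0$. In each case $\alpha\in(0,1)$ and $r$ is an integer. We write $\alpha_T$ for the null rejection probability.

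The following fact is the sign-flip version of Theorem 2 of Ramdas et al.\ (2023).

\begin{prop}[Exactness]\label{prop:exact}
Suppose that the law of $\hat\psi$ is invariant under changes of sign of its coordinates. Then the anchored test has $\alpha_T\le\alpha$ for all $T$ and $b$, and $\alpha-\alpha_T$ is at most the probability of a tie.
\end{prop}

\begin{proof}
Given the signs, $\hat\psi$ has the same law as $\diag(s^0)\hat\psi$. Hence $(z_j)_{j=0}^B$ has the law of $(z\{\diag(s^j)\hat\psi\})_{j=0}^B$, which is exchangeable.
\end{proof}

\section{Asymptotic Results}\label{sec:results}

Throughout, $\eta>0$ is arbitrary, and constants do not depend on $T$ or $t$. Let $(e_t)_{t\in\mathbb Z}$ be independent standard Gaussian vectors, and let $D^k$ denote the $k$th Malliavin derivative, that is, the array of $k$th partial derivatives with respect to them. Let $X_t=X_{T,t}$ be centered functions of $(e_s)_{s\in\mathbb Z}$, of fixed dimension. The first coordinate of $X_t$ is the population score $\psi_t$. Put $\gamma_{ts}=\E\psi_t\psi_s$ and $L=\tau\sum_tX_t$.

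\begin{ass}[Scores]\label{ass:data}
\begin{itemize}
\item[(i)] For all $k\ge0$ and $p\ge2$, the Euclidean norm of $D^kX_t$ is bounded in $L^p$.
\item[(ii)] $\|X_t-\E(X_t\mid e_{t-m},\ldots,e_{t+m})\|_2\le Ce^{-cm}$ for all $m$.
\item[(iii)] There are $\sigma_t^2\in[c,C]$ such that $\sum_{t\le T}|\sum_{s\le T}\gamma_{ts}-\sigma_t^2|\le C$.
\end{itemize}
\end{ass}

The scores may be skewed and nonlinear in the innovations. Under stationarity, (iii) holds with $\sigma_t^2$ equal to the long-run variance, if this is positive. It also allows variances and autocorrelations that drift smoothly or break finitely often. NY's designs with Normal and $\chi_1^2$ innovations satisfy the assumption.

\begin{ass}[Estimation]\label{ass:est}
For bounded nonrandom matrices $F_1$ and $F_2$,
\[
\hat\psi_t=\psi_t+\tau L'F_1X_t+\tau^2L'F_2L+\tau^2d'X_t+\tau^3\rho_t,
\]
where $\Pro(|d|+\max_t|\rho_t|>T^\eta)=O(1/T)$ for every $\eta>0$.
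\end{ass}

\begin{prop}[GMM and regression]\label{prop:gmm}
In Section~\ref{sec:examples}, let $g_t$ be three times continuously differentiable near $\theta_0$, with third derivatives dominated by variables with bounded moments of all orders. Suppose that $\E g_t(\theta_0)=0$, that the means of the first two derivatives at $\theta_0$ do not depend on $t$, and that the mean Jacobian has full column rank. Let $X_t$ collect $\psi_t$, $g_t(\theta_0)$ and those derivatives, centered, and suppose that it satisfies Assumption~\ref{ass:data}. If $\theta_0$ is interior and $\Pro(|\hat\theta-\theta_0|>T^{-c})=O(1/T)$ for some $c>0$, then Assumption~\ref{ass:est} holds. In linear regression, the results below for the null-imposed and centered schemes also hold for NY's restricted and unrestricted residual bootstraps, respectively.
\end{prop}

\begin{ass}[Kernel and bandwidth]\label{ass:kernel}
The kernel $w$ is even and Lipschitz, with $w(0)=1$ and $|w(x)|\le Ce^{-c|x|}$. For some $\delta>0$, $T^\delta\le b\le T^{1-\delta}$.
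\end{ass}

The Bartlett and Parzen kernels, $e^{-x^2}$ and $r_0$ all qualify.

\begin{ass}[Multipliers]\label{ass:mult}
The multiplier process ($s^0$ in the anchored scheme) satisfies the following for every $p$.
\begin{itemize}
\item[(i)] $\|\xi_t\|_p$ is bounded.
\item[(ii)] There is a $(b\log T)$-dependent sequence $\xi^\circ$ with $\max_t\|\xi_t-\xi_t^\circ\|_p=O(T^{-A})$ for every $A$.
\item[(iii)] $\|\sum_{t<s\le t+b}(\xi_s-\xi_{s-1})^2\|_p$ is bounded.
\end{itemize}
\end{ass}

\begin{lem}\label{lem:mult}
Assumption~\ref{ass:mult} holds for NY's two-point multipliers and for the Gaussian multipliers with covariance $r_0\{(t-s)/b\}$. In the two-point case $K\ge0$, $V=\mu_3^2K$ and $S=\mu_3K$, where $\mu_3=\E\xi_t^3$. In the Gaussian case $V_{ts}=2K_{ts}^2$ and $S=0$.
\end{lem}

\subsection{An invariance principle for size}

Let $\alpha_T^G$ be the rejection probability of the same test when the $\hat\psi_t$ are independent $N(0,\sigma_t^2)$ variables. Let $\cc$ be the $r$th largest of $B$ independent standard normal variables for the equal-tail test, and of their absolute values for the symmetric test. Define
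\[
m_1=\E\{\cc\,\phi(\cc)\},\qquad m_3=\E\{\cc^3\phi(\cc)\},\qquad \Lambda(\lambda)=2\,\E\{1-\Phi(\cc/\sqrt\lambda)\}.
\]
Then $\Lambda(1)=\alpha$ and $\Lambda'(1)=m_1>0$. As $B\to\infty$, $\cc$ tends to the normal critical value. With sums over $t,s\le T$, put
\[
\lambda_T=\frac{\sum\gamma_{ts}\,\sum K_{ts}W_{ts}\gamma_{ts}}{\sum W_{ts}\gamma_{ts}\,\sum K_{ts}\gamma_{ts}} .
\]

\begin{thm}[Invariance]\label{thm:inv}
Under Assumptions~\ref{ass:data}--\ref{ass:mult}, for all three schemes and both tests,
\[
\alpha_T=\alpha_T^G+\{\Lambda(\lambda_T)-\alpha\}+O(T^{-1+\eta}).
\]
If $|1-w(x)|\le C|x|^q$ with $q\ge1$, then $\lambda_T-1=O(b^{-1-q})$.
\end{thm}

The bias term depends on the multipliers only through $K$. It therefore cancels when multipliers with the same covariance are compared, even at bandwidths where it is the largest source of error.

\subsection{Size to order $b/T$}

Let $\pi_t=\sigma_t^2/\sum_s\sigma_s^2$. Put $\tilde\pi=\pi$ in the null-imposed scheme and $\tilde\pi=M\pi$ in the centered scheme. For a $T\times T$ matrix $A$, write
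\[
\av{A}=\pi'A\pi,\qquad [A]=\tilde\pi'A\pi,\qquad \av{A}_\sim=\tilde\pi'A\tilde\pi .
\]
Products and powers inside these brackets are entrywise, and $1$ is the matrix of ones. Define $\Delta=\av{K(1-W)}-\av{K(1-W)}_\sim$. Thus $\Delta=0$ in the null-imposed scheme. In the centered scheme with constant $\sigma_t$, we have $\tilde\pi=0$.

\begin{thm}[Size expansion]\label{thm:exp}
Under Assumptions~\ref{ass:data}--\ref{ass:mult}, in the null-imposed and centered schemes,
\[
\alpha_T=\Lambda(\lambda_T)+\cD_T+O\{T^\eta(\eps^{3/2}+T^{-1})\}.
\]
For the symmetric test,
\begin{equation}\label{eq:D}
\begin{split}
\cD_T={}&\tfrac12(m_3-3m_1)\av{W^2V}+(m_3-m_1)\av{W(1-W)V}\\
&-(m_3-m_1)\av{K(1-K)(1-W)^2}+m_3\Delta .
\end{split}
\end{equation}
For the equal-tail test, add $m_1[S]+2m_3[WS]$.
\end{thm}

The remainder is $o(b/T)$. The first line of \eqref{eq:D} is the effect of a varying modulus. The third term arises because the multipliers need not form a group, and the fourth is the effect of centering. The additional equal-tail term is the effect of skewed multipliers.

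\subsection{Optimality of Rademacher multipliers}

The sign of the first term in \eqref{eq:D} is settled by the following lemma.

\begin{lem}\label{lem:level}
Let $\alpha_*=2\Phi(-\sqrt3)=0.0833\ldots$. For all large $B$, $m_3>3m_1$ if $\alpha<\alpha_*$, and $m_3<3m_1$ if $\alpha>\alpha_*$. At $\alpha=0.05$, $m_3>3m_1$ for every admissible $B\ge79$.
\end{lem}

\begin{thm}[Optimality]\label{thm:opt}
Suppose that Assumptions~\ref{ass:data}--\ref{ass:kernel} hold, $0\le w\le1$ and $m_3>3m_1$. Use the null-imposed or the centered scheme. Let $s$ be a Rademacher process and $\xi$ any multiplier process with the same covariance and with $V\ge0$ entrywise, both satisfying Assumption~\ref{ass:mult}. For the equal-tail test, suppose also that $S=0$, or that $S\ge0$ and $\tilde\pi\ge0$.
\begin{itemize}
\item[(i)] $\alpha_T(\xi)-\alpha_T(s)\ge\frac12(m_3-3m_1)\av{W^2V}-O\{T^\eta(\eps^{3/2}+T^{-1})\}$.
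\item[(ii)] If $\xi$ is a scale family that is not Rademacher, then $\alpha_T(\xi)-\alpha_T(s)\ge c\,b/T$ for some $c>0$ and all large $T$.
\item[(iii)] Suppose that $K\ge0$. In the null-imposed scheme, $\cD_T(s)\le0$. In the centered scheme with constant $\sigma_t$,
\[
\cD_T(\xi)\ge\cD_T(s)\ge m_1\av{K(1-W)}\ge0 .
\]
\end{itemize}
\end{thm}

\begin{proof}
The two processes share $\lambda_T$ and the second line of \eqref{eq:D}. For $s$, the first line and the equal-tail term vanish. For $\xi$, each of these terms is nonnegative, which gives (i). In (ii), $v$ is continuous and nonnegative with $v(0)>0$, and $\pi_t\ge c/T$. Hence $\av{W^2V}\ge c\eps$. Part (iii) follows from \eqref{eq:D} and $0\le(1-K)(1-W)\le1$.
\end{proof}

With centered scores and constant $\sigma_t$, every multiplier in this class thus errs toward rejection at order $b/T$, and Rademacher multipliers err least. With the null imposed, the Rademacher term is never liberal. By Lemma~\ref{lem:mult}, the sign conditions on $V$ and $S$ hold for Gaussian and Mammen multipliers.

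The threshold $\alpha_*$ cannot be raised. Take $\xi$ Gaussian with covariance $r_0$, constant $\sigma_t$, and $w(x)=e^{-(x/a)^2}$. The limit of $\av{W(1-W)V}/\av{W^2V}$ tends to zero as $a\to\infty$. The ranking is therefore reversed for large $a$ whenever $m_3<3m_1$.

The next result shows that the $b/T$ term cannot be eliminated by a choice of marginal law.

\begin{cor}[The $b/T$ barrier]\label{cor:nogo}
Let the $\hat\psi_t$ be Gaussian white noise and let Assumptions~\ref{ass:kernel}--\ref{ass:mult} hold. Suppose that $w$ is positive definite and that $\xi$ is a scale family with $k\ge0$. For the null-imposed symmetric test, $(\alpha_T-\alpha)T/b$ converges, and the limit is zero for at most one value of $m_3/m_1$.
\end{cor}

\begin{proof}
Here $\lambda_T=1$. By Theorem~\ref{thm:exp}, the limit is $m_3(I_2-I_1/2)-m_1(I_2+I_1/2)$, where
\[
I_1=\int w^2v,\qquad I_2=\int\{wv-k(1-k)(1-w)^2\}.
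\]
It suffices to rule out $I_1=I_2=0$. The Fourier transform of $w$ is nonnegative and analytic, so that of $w^2$ is strictly positive. Since $v$ is a covariance function, $I_1=0$ forces $v\equiv0$. Then $I_2<0$, because $w<1$ away from the origin and $k$ takes values in $(0,1)$ on an open set.
\end{proof}

\subsection{The anchored bootstrap}

\begin{thm}[Accuracy of the anchored test]\label{thm:anchor}
Suppose that Assumptions~\ref{ass:data}--\ref{ass:mult} hold and $|1-w(x)|\le C|x|^q$ with $q\ge1$. Then both anchored tests satisfy
\[
\alpha_T=\alpha+O(T^{-1+\eta}+b^{-1-q}).
\]
In particular, the error is $O(T^{-1+\eta})$ for every $b$ between $T^{1/3}$ and $T^{1-\delta}$ when $w(x)=e^{-x^2}$ or $w$ is the Parzen kernel.
\end{thm}

\begin{proof}
Independent centered Gaussian scores satisfy the condition of Proposition~\ref{prop:exact}. Ties have probability $O(T^{-1+\eta})$ by the density bound in the proof of Lemma~\ref{lem:smooth}. Hence $\alpha_T^G=\alpha+O(T^{-1+\eta})$, and Theorem~\ref{thm:inv} applies.
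\end{proof}

At NY's bandwidth $b=T^{1/3}$, the error in Corollary~\ref{cor:nogo} has exact order $T^{-2/3}$, apart from one exceptional value of $m_3/m_1$. Anchoring improves on this at the cost of one draw, and it does not require knowledge of $\sigma_t$. Signs that are constant on a fixed grid of blocks form a group and need no anchoring.

First-order local power is unaffected. Adding $\tau\vartheta$ to each score shifts $N(\hat\psi)$ by $\vartheta$ and leaves $Q(\hat\psi)$ unchanged, while the bootstrap statistics change by $o_p(1)$ in all three schemes.

\section{Comparison with the Monte Carlo Evidence}\label{sec:mc}

Table~\ref{tab:const} evaluates Theorem~\ref{thm:exp} for NY's configuration $k=w=r_0$. Numerical quadrature gives $\int r_0^n\approx1.351$, $0.810$, $0.586$ and $0.460$ for $n=1,\ldots,4$.

\begin{table}[ht]
\centering
\caption{Approximate limit of $\cD_T/(b/T)$ for $\alpha=0.05$, large $B$ and constant $\sigma_t$}\label{tab:const}
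\begin{tabular}{lrrr}
\toprule
& Rademacher & Gaussian & Mammen\\
\midrule
Null-imposed, symmetric & $-0.071$ & $0.055$ & $0.030$\\
Null-imposed, equal-tail & $-0.071$ & $0.055$ & $0.897$\\
Centered, either test & $0.167$ & $0.293$ & $0.268$\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize The Mammen column treats NY's approximate covariance match as exact.}
\end{table}

The expansion predicts that Gaussian multipliers reject more often than Rademacher multipliers by about $0.6$, $0.4$ and $0.25$ percentage points at $T=100$, $200$ and $400$. In NY's main table all twelve such differences are positive, and they range from $0.26$ to $0.86$. The expansion also predicts a much larger distortion for Mammen multipliers in the null-imposed equal-tail test, as NY find in their regression design.

It does not account for everything at these sample sizes. NY report large Mammen distortions in centered equal-tail tests, and Mammen under-rejection in the symmetric restricted regression test. Neither is an effect of order $b/T$.

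\section{Conclusion}

Up to $O(T^{-1+\eta})$, the effect of the multiplier law on the size of a two-sided DWB test is the same as under independent Gaussian data. In that problem Rademacher multipliers give the smallest rejection probability at the $5\%$ level, and a single anchoring draw makes them exact.

The results have limits. They concern one restriction, a fixed number of draws and a fixed GMM weighting matrix. They assume smooth scores with moments of all orders. One-sided tests, heavy tails and the terms of order $1/T$ are not treated.

\appendix
\section{Mathematical Proofs}

\subsection{Conventions and two lemmas}

Write $Y\prec a_T$ if $\|Y\|_p=O(T^\eta a_T)$ for all $p$ and $\eta>0$, uniformly in suppressed indices. This relation is preserved by sums, products, conditional expectations and maxima over polynomially many indices. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$. We write $\E_\xi$ for expectation given all multipliers, and $\circ$ for the entrywise product.

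By scale invariance, assume $\sum_t\sigma_t^2=T$. Replace $X_t$ by its conditional expectation given $\{e_s:|s-t|\le\ell/2\}$, where $\ell=\lceil\log^2T\rceil$. The change is negligible in every $L^p$ and is absorbed in $\rho_t$. Assumption~\ref{ass:data} continues to hold, and $|\gamma_{ts}|\le Ce^{-c|t-s|}$. Variables more than $\ell$ dates apart now depend on disjoint innovations.

Put $\xi^0=\one$ and $P_0=I$. For $0\le j\le B$, define
\[
a_j=\tau P_j'\one,\qquad A_j=T^{-1}P_j'MWMP_j,\qquad N_j=a_j'\psi,\qquad Q_j=\psi'A_j\psi .
\]
The entries of $TA_j$ are $\prec1$ and its absolute row sums are $\prec b$. Hence $\|A_j\|\prec\eps$ and $\tr A_j^2\prec\eps$. Also, $MWM-W$ has entries $O(\eps)$. In all three schemes, $\E\xi^j_t\xi^k_s=0$ for $j\ne k$.

Split the dates into blocks of length about $b$. Suppose that each $U_i\prec1$ is a polynomial of bounded degree, with bounded coefficients, in the multipliers dated within $\ell$ of block $i$. Assumption~\ref{ass:mult}(ii) and Rosenthal's inequality give
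\begin{equation}\label{eq:block}
\textstyle\sum_i(U_i-\E U_i)\prec\sqrt{T/b}.
\end{equation}
In particular, centered averages of products of multipliers, with weights $O(1/T)$, are $\prec\sqrt\eps$.

Let $\Gamma=(\gamma_{ts})$, $\Sigma=\diag(\sigma_t^2)$ and $\Psi=\Gamma-\Sigma$. With $K^0_{ts}=1$ and $K^j=K$ for $j\ge1$, set
\[
\beta_j=T^{-1}\sum\Psi_{ts}K^j_{ts},\qquad \beta_j'=T^{-1}\sum\Psi_{ts}K^j_{ts}W_{ts}.
\]
Then $\lambda_T=(1+\beta_0)(1+\beta_1')/\{(1+\beta_0')(1+\beta_1)\}$.

\begin{lem}\label{lem:est}
\begin{itemize}
\item[(i)] $a_j'\Sigma a_k-\delta_{jk}$ and $\tr(\Sigma A_j)-1$ are $\prec\sqrt\eps$, and their means are $\prec\eps$.
\item[(ii)] $\beta_j,\beta_j'\prec1/b$. Moreover, $a_j'\Psi a_k-\delta_{jk}\beta_j$ and $\tr(\Psi A_j)-\beta_j'$ are $\prec(bT)^{-1/2}$, and their means are $\prec1/T$.
\item[(iii)] $|A_k\Psi a_j|\prec1/T$. If $y$ is centered Gaussian, independent of the multipliers, and its covariance has bounded norm, then $y'A_j\Psi A_ky\prec1/T$.
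\end{itemize}
\end{lem}

\begin{proof}
(i) The claim about $a_j'\Sigma a_k$ follows from \eqref{eq:block}. Let $\tilde\Pi=\diag(\pi)+\tilde\pi\tilde\pi'-\pi\pi'$. In the centered scheme this equals $M\diag(\pi)M$. Taking $\tilde\pi=\pi$ when $j=0$ and in the other two schemes, we have
\begin{equation}\label{eq:gap}
a_j'\Sigma a_j-\tr(\Sigma A_j)=\sum_{t,s}\{1-(MWM)_{ts}\}\,\xi^j_t\xi^j_s\,\tilde\Pi_{ts}\prec\eps .
\end{equation}
Indeed, the diagonal part is $\prec\eps$ because $W_{tt}=1$. The rank-two part is $\prec\eps$ by \eqref{eq:block} and $\|W\|\le Cb$.

(ii) Write $\nabla x_t=x_t-x_{t-1}$ and $|x|_*^2=\sum_t(\nabla x_t)^2+\max_tx_t^2$. By symmetry of $\Gamma$,
\begin{equation}\label{eq:dir}
x'\Psi y=-\tfrac12\sum_{t,s}\gamma_{ts}(x_t-x_s)(y_t-y_s)+\sum_t(\Psi\one)_tx_ty_t,
\end{equation}
where $\sum_t|(\Psi\one)_t|\le C$ by Assumption~\ref{ass:data}(iii). Since $\gamma_{ts}$ decays geometrically, $|x'\Psi y|\le C|x|_*|y|_*$. Assumption~\ref{ass:mult} gives $|\xi^j|_*^2\prec T/b$.

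We first remove the centering matrices. The $M$ in $P_j$ changes both quantities by $\prec1/T$, since $\Psi\one$ and $M\Psi M-\Psi$ have bounded entrywise $\ell^1$ norms. Next, let $\omega=W\one/T$, so that $\omega_t=O(\eps)$ and $\nabla\omega_t=O(1/T)$. Replacing $MWM$ by $W$ changes $\tr(\Psi A_j)$ by at most
\[
CT^{-1}\big(|\omega\circ\xi^j|_*|\xi^j|_*+\eps|\xi^j|_*^2\big)\prec1/T .
\]
What remains is
\[
T^{-1}\xi^{j\prime}\Psi\xi^k\qquad\text{and}\qquad T^{-1}\xi^{j\prime}\Psi\xi^j-T^{-1}\sum_{t,s}\gamma_{ts}(1-W_{ts})\xi^j_t\xi^j_s .
\]
Their means are exactly $\delta_{jk}\beta_j$ and $\beta_j'$. By \eqref{eq:dir}, Assumption~\ref{ass:mult}(iii) and $|1-W_{ts}|\le C|t-s|/b$, each is $T^{-1}$ times a sum of block terms $U_i\prec1$. Now apply \eqref{eq:block}.

(iii) For any $y$, put $y^\circ=MP_ky$ and $x=MWy^\circ$. Then
\[
T^2|A_ky|_*^2\le C|\xi^k\circ x|_*^2\le C\sum_t(\nabla\xi^k_t)^2x_t^2+C\max_t(\xi^k_t)^2\,|x|_*^2 .
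\]
The row differences of $W$ are bounded by $C\min(1/b,e^{-c|t-s|/b})$, so $\sum_t(\nabla x_t)^2\prec|y|^2$. The Cauchy--Schwarz inequality gives
\[
x_t^2\le Cb\sum_s|W_{ts}|(y^\circ_s)^2+Cb^2|y^\circ|^2/T .
\]
Also $\sum_t(\nabla\xi_t^k)^2|W_{ts}|\prec1$. Therefore $|A_ky|_*\prec(\sqrt b/T)|y|$, uniformly in $y$. Since $|a_j|_*\prec b^{-1/2}$, the first claim follows. For Gaussian $y$ we have $x_t^2\prec b$ and $|y|^2\prec T$. The same display then gives $|A_ky|_*\prec\tau$, and hence the second claim.
\end{proof}

\begin{lem}\label{lem:chaos}
Let $\psi\sim N(0,\Gamma_*)$ with $\|\Gamma_*\|$ bounded. Let $g(n,q)$ be smooth with polynomially bounded derivatives. Put $\mu_j=\tr(\Gamma_*A_j)$, $C_{j,kl}=a_k'\Gamma_*A_j\Gamma_*a_l$ and $U_{jk}=\tr(\Gamma_*A_j\Gamma_*A_k)$. Then $C_{j,kl},U_{jk}\prec\eps$, and
\[
\E_\xi g(N,Q)-\E_\xi\Big[\Big(1+\sum_{j,k,l}C_{j,kl}\,\partial_{q_j}\partial_{n_k}\partial_{n_l}+\sum_{j,k}U_{jk}\,\partial_{q_j}\partial_{q_k}\Big)g\Big](N,\mu)\prec\eps^{3/2}.
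\]
\end{lem}

\begin{proof}
By hypercontractivity, $\bar Q=Q-\mu\prec\sqrt\eps$. Expand $g$ to second order in $\bar Q$, with remainder $\prec\eps^{3/2}$. For a smooth function $H$ of $N$, Gaussian integration by parts gives
\[
\E_\xi\bar Q_jH=\sum_{k,l}C_{j,kl}\,\E_\xi\partial_k\partial_lH .
\]
In the same way, $\E_\xi\bar Q_j\bar Q_kH$ equals $2U_{jk}\E_\xi H$ plus terms whose coefficients are products of two $C$'s or have the form $a_l'\Gamma_*A_j\Gamma_*A_k\Gamma_*a_{l'}$. These coefficients are $\prec\eps^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inv}}

\noindent\textbf{Step 1: Stochastic expansion and smoothing.}
A \emph{form} in $x=(x_t)$ is a linear form $\tau\sum_tc_tx_{t,i}$ or a quadratic form $T^{-1}\sum_{t,s}H_{ts}x_{t,i}x_{s,i'}$ with the following properties. The coefficients depend only on the multipliers, $c_t\prec1$, $H_{ts}\prec1$, and the absolute row and column sums of $H$ are $\prec b$.

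Call a random $x$ \emph{admissible} if it is centered, independent of the multipliers, has bounded moments of all orders, and is $\ell$-dependent. The last condition means that sets of coordinates dated more than $\ell$ apart are independent.

Forms are $\prec1$ at admissible points. For linear forms this is Rosenthal's inequality. For quadratic forms, bound the terms with $|t-s|\le\ell$ one by one. The remaining terms give martingales when the later date runs through a residue class modulo $\ell+1$, and Burkholder's inequality applies.

Let $\chi_t=L'F_1X_t+\tau L'F_2L$, and put $R_j=a_j'\chi$ and $R_j'=2\chi'A_j\psi$. Both are polynomials in forms with coefficients $\prec1$; note that $\one'A_j$ has entries $\prec\eps$. As functions of $X$, $R_j$ is even and $R_j'$ is odd. Outside an event of probability $O(1/T)$, Assumption~\ref{ass:est} gives
\begin{equation}\label{eq:stoch}
N(P_j\hat\psi)=N_j+\tau R_j+O(T^{-1+\eta}),\qquad Q(P_j\hat\psi)=Q_j+\tau R_j'+O(T^{-1+\eta}).
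\end{equation}
To see this, note that the omitted terms without $\rho$ are $\tau^2$ times polynomials in forms and in $d$. The terms with $\rho$ are bounded using $|a_j|_1\prec\sqrt T$, $|A_j\psi|_1\prec\sqrt b$ and $\|A_j\|\prec\eps$.

Let $\varpi$ be smooth, with bounded derivatives of all orders $k\ge0$, and equal to $x^{-1/2}$ on $[1/2,2]$. Define
\[
Z_j=(N_j+\tau R_j)\,\varpi(Q_j+\tau R_j').
\]
Let $\cR\subset\mathbb R^{B+1}$ be the rejection region. It is a cone, $\cR=-\cR$, and its boundary lies in finitely many hyperplanes. Choose an even Schwartz function whose Fourier transform equals one near zero. Rescale it to width $T^{-\eta}$ and convolve it with $1_\cR$. This gives an even function $f$ whose $k$th derivatives are $O(T^{k\eta})$.

\begin{lem}\label{lem:smooth}
$\alpha_T=\E f(Z)+O(T^{-1+\eta})$.
\end{lem}

\begin{proof}
Derivatives of $X_t$ and $X_s$ are orthogonal when $|t-s|>\ell$. Hence all Malliavin derivatives of linear forms are $\prec1$. For a quadratic form, use $\sum_tH_{ts}X_t\prec\sqrt b$ and $\sum_{t,s}H_{ts}^2\prec Tb$. These show that all its derivatives of order $k\ge1$ are $\prec\sqrt\eps$. In particular, all Sobolev norms of $Z$ are $\prec1$.

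The Gaussian Poincar\'e inequality in $L^p$ and Lemma~\ref{lem:est} give $Q_j-1\prec\sqrt\eps+1/b$. It follows that $DZ_j-DN_j\prec\sqrt\eps+1/b$. The matrix $(\langle DN_j,DN_k\rangle)$ is an average of $O(\ell)$-dependent terms, so it differs from its $\E_\xi$-mean by $\prec\tau$. By the Poincar\'e inequality that mean dominates $(a_j'\Gamma a_k)$, which differs from $I$ by $\prec\sqrt\eps+1/b$. Thus the Malliavin matrix $\mathcal M=(\langle DZ_j,DZ_k\rangle)$ has determinant at least $1/2$, except with negligible probability.

Let $\Theta\in[0,1]$ be a smooth function of $\det\mathcal M$ that vanishes below $1/4$ and equals one above $1/2$. Let $D^*$ be the Gaussian divergence. The integration by parts formula (Nualart, 2006, Section 2.1) reads
\[
\E_\xi\{\partial_jg(Z)\,\Theta\}=\E_\xi\Big\{g(Z)\,D^*\Big(\Theta\sum_k(\mathcal M^{-1})_{jk}DZ_k\Big)\Big\}.
\]
The new weight again vanishes where $\det\mathcal M<1/4$, and its Sobolev norms are $\prec1$. Iterating gives $|\E(e^{\mathrm i u'Z}\Theta)|\prec(1+|u|)^{-k}$ for every $k$.

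Up to negligible mass, $Z$ therefore has a density $p\prec1$. Convolution with the mollifier changes only frequencies above $cT^\eta$, so it changes $p$ by a negligible amount in supremum norm. Since $Z\prec1$, the change is also negligible in $L^1$. Hence $\Pro(Z\in\cR)-\E f(Z)$ is negligible.

Finally, \eqref{eq:stoch} gives $z_j-Z_j=O(T^{-1+\eta})$ outside an event of probability $O(1/T)$. The density bound controls the probability that $Z$ is this close to the boundary of $\cR$.
\end{proof}

For the same reason, $f$ and $1_\cR$ have negligibly different integrals against a fixed polynomial times a Gaussian density with covariance near $I$. Only a bounded number of derivatives of $f$ occur below and $\eta$ is arbitrary, so we treat these derivatives as $\prec1$.

\medskip
\noindent\textbf{Step 2: Removing non-Gaussianity and estimation effects.}
Call a function $F(x)$ \emph{regular} if, for every $k\ge0$, its $k$th partial derivatives at admissible points are $\prec\tau^k$. Forms are regular. So is any smooth function of finitely many forms whose derivatives are polynomially bounded.

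Let $x$ be admissible, with second and third moments $\kappa_{ii'}$ and $\kappa_{ii'i''}$. Here a single index runs over dates and coordinates. We use the expansion
\begin{equation}\label{eq:stein}
\E x_iG(x)\approx\sum_{i'}\kappa_{ii'}\E\partial_{i'}G(x)+\tfrac12\sum_{i',i''}\kappa_{ii'i''}\E\partial_{i'i''}G(x).
\end{equation}
The symbol $\approx$ hides $O(\ell^3)$ terms. Each is bounded by the $L^2$ norm of a third derivative of $G$ at an admissible point.

To prove \eqref{eq:stein}, let $I_m$ be the set of coordinates dated within $m\ell$ of $i$. Let $x^{(m)}$ be $x$ with these coordinates set to zero, so that $x^{(m)}$ is independent of the coordinates in $I_{m-1}$. Expand $G$ about $x^{(1)}$, then the linear term about $x^{(2)}$, and evaluate all second derivatives at $x^{(3)}$. This gives
\[
\E x_iG(x)\approx\sum_{i'\in I_1}\kappa_{ii'}\E\partial_{i'}G(x^{(2)})+\Big(\tfrac12\sum_{i',i''\in I_1}+\sum_{i'\in I_1,\,i''\in I_2\setminus I_1}\Big)\kappa_{ii'i''}\E\partial_{i'i''}G(x^{(3)}).
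\]
We may replace $x^{(3)}$ by $x$. We may also replace $x^{(2)}$ by $x$, because the coordinates in $I_2$ are centered and independent of $x^{(3)}$. Up to symmetry in $(i',i'')$, all remaining moments vanish, and \eqref{eq:stein} follows.

Let $y$ be an independent centered Gaussian vector with the covariance of $x$, and put $x^u=\sqrt u\,x+\sqrt{1-u}\,y$. For regular $F$, differentiate $\E F(x^u)$ in $u$. Apply \eqref{eq:stein} to $x$ and Gaussian integration by parts to $y$. The second-moment terms cancel, and there are $O(T)$ remainders, each $\prec\tau^4$. Therefore
\begin{equation}\label{eq:slepian}
\E F(x)-\E F(y)-\frac\tau4\int_0^1\sqrt u\;\E F^\sharp(x^u)\,du\prec\frac1T,\qquad F^\sharp=\sqrt T\sum\kappa_{ii'i''}\partial_{ii'i''}F .
\end{equation}
The sum has $O(T\ell^2)$ nonzero terms, so $F^\sharp$ is regular. Two consequences follow.
\begin{itemize}
\item If $F$ is odd, then $\E F(y)=0$, and so $\E F(x)\prec\tau$.
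\item If $F$ is even, then $F^\sharp$ is odd. Applying the first consequence to $F^\sharp$ at the admissible point $x^u$ gives $\E F(x)-\E F(y)\prec1/T$.
\end{itemize}

Put $h(n,q)=f\{(n_j\varpi(q_j))_j\}$. Taylor's theorem gives $f(Z)-h(N,Q)-\tau\dot F\prec1/T$, where $\dot F=\sum_j(R_j\partial_{n_j}h+R_j'\partial_{q_j}h)(N,Q)$. Both $h(N,Q)$ and $\dot F$ are regular functions of $X$. The first is even and the second is odd. Hence
\begin{equation}\label{eq:gauss}
\alpha_T=\E_\Gamma h(N,Q)+O(T^{-1+\eta}),\qquad \alpha_T^G=\E_\Sigma h(N,Q)+O(T^{-1+\eta}).
\end{equation}
The subscript indicates that $\psi$ is centered Gaussian with that covariance. The second equation is the first applied to the independent Gaussian model.

\medskip
\noindent\textbf{Step 3: Removing serial dependence.}
Let $\Gamma_u=\Sigma+u\Psi$ for $0\le u\le1$. Gaussian interpolation gives
\begin{equation}\label{eq:interp}
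\begin{split}
\frac d{du}\E_{\Gamma_u}h=\E_{\Gamma_u}\Big[&\tfrac12\sum_{j,k}a_j'\Psi a_k\,h_{n_jn_k}+\sum_j\tr(\Psi A_j)\,h_{q_j}\\
&+2\sum_{j,k}a_j'\Psi A_k\psi\;h_{n_jq_k}+2\sum_{j,k}\psi'A_j\Psi A_k\psi\;h_{q_jq_k}\Big].
\end{split}
\end{equation}
The second line is $\prec1/T$ by Lemma~\ref{lem:est}(iii).

Let $\cG_ug$ be the mean of $g(n,q)$ when the $n_j$ are independent $N(0,1+u\beta_j)$ variables and $q_j=1+u\beta_j'$. Let $g$ be a derivative of $h$. By Lemma~\ref{lem:chaos}, $\E_\xi g(N,Q)$ differs from $\E_\xi g(N,\mu)$ by $\prec\eps$. The latter is a smooth function of $(a_j'\Gamma_ua_k)$ and $\mu$. By Lemma~\ref{lem:est}(i)--(ii), these arguments differ from those in $\cG_u$ by $\prec\sqrt\eps$, with means $\prec\eps$. Thus $\E_\xi g(N,Q)-\cG_ug$ is $\prec\sqrt\eps$ and has mean $\prec\eps$.

Combine this with Lemma~\ref{lem:est}(ii). The expectation of the first line of \eqref{eq:interp} then equals
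\[
\tfrac12\sum_j\beta_j\,\cG_uh_{n_jn_j}+\sum_j\beta_j'\,\cG_uh_{q_j}=\frac d{du}\cG_uh,
\]
up to an error $\prec\eps/b+1/T+(bT)^{-1/2}\sqrt\eps=3/T$. Integrating over $u$ gives
\[
\E_\Gamma h-\E_\Sigma h=\cG_1h-\cG_0h+O(T^{-1+\eta}).
\]
Under $\cG_1$, the studentized coordinates are independent normal variables, and the variance of coordinate $0$ is $\lambda_T$ times that of the others. Since $\cR$ is a cone, $\cG_1h=\Lambda(\lambda_T)$ and $\cG_0h=\alpha$, up to negligible errors. With \eqref{eq:gauss}, this proves the expansion.

For the last claim, let $x_1$, $x_2$ and $x_{12}$ be the averages of $1-K_{ts}$, $1-W_{ts}$ and their product under the signed weights $\gamma_{ts}/\sum\gamma_{ts}$. Then
\[
\lambda_T-1=\frac{x_{12}-x_1x_2}{(1-x_1)(1-x_2)} .
\]
Since $1-K_{ts}=\frac12\E(\xi_t-\xi_s)^2$, Assumption~\ref{ass:mult}(iii) gives $x_1=O(1/b)$ and $x_{12}=O(b^{-1-q})$. Also $x_2=O(b^{-q})$.\qed

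\subsection{Proof of Theorem \ref{thm:exp}}

By Theorem~\ref{thm:inv} and \eqref{eq:gauss}, it suffices to show that $\E_\Sigma h\doteq\alpha+\cD_T$. Here $\doteq$ denotes equality up to terms $\prec\eps^{3/2}$. Let $\cN=(\cN_0,\ldots,\cN_B)$ be standard normal, and write $H_n^j=H_n(\cN_j)$, where $H_n$ is the $n$th Hermite polynomial.

\medskip
\noindent\textbf{Step 1: Hermite expansion.}
Apply Lemma~\ref{lem:chaos} with $\Gamma_*=\Sigma$. Let $G_{jk}=a_j'\Sigma a_k$, $v_j=G_{jj}/\mu_j$ and $\varrho_{jk}=G_{jk}/\sqrt{G_{jj}G_{kk}}$. We may restrict to the event that $G$ is near $I$ and $\mu$ is near $\one$, since its complement is negligible. By Lemma~\ref{lem:est}, $\varrho_{jk}\prec\sqrt\eps$ for $j\ne k$. By \eqref{eq:gap}, $v_j-1\prec\eps$.

Expand the law of $(N_j/\sqrt{\mu_j})_j$ about that of $\cN$, to first order in $v_j-1$ and second order in $\varrho_{jk}$. Products $\varrho_{jk}\varrho_{j'k'}$ over distinct pairs have mean $\doteq0$. This is because the leading term $G_{jk}G_{j'k'}$ is linear in one of the independent centered processes $\xi^1,\ldots,\xi^B$.

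The coefficients $C_{j,kl}$ and $U_{jk}$ are $\prec\eps$, so their terms may be evaluated at $(G,\mu)=(I,\one)$. There each $\partial_{n_k}$ raises the Hermite degree in coordinate $k$ by one. For $\partial_{q_j}$, we differentiate $\sqrt q\,(H_n\phi)(\sqrt q\,x)$ at $q=1$. This shows that $\partial_{q_j}$ sends $H_n^j$ to $-\frac12(H_{n+2}^j+nH_n^j)$, and that $\partial_{q_j}^2$ sends $1$ to $\frac14(H_4^j+4H_2^j)$.

We shall see that $\E C_{j,kl}\doteq0$ for $k\ne l$ unless $\{k,l\}=\{0,j\}$. Therefore $\E_\Sigma h\doteq\alpha+\E\{1_\cR(\cN)\,\mathcal P\}$, where
\begin{align*}
\mathcal P={}&\sum_j\Big\{\tfrac12\E(v_j-1)H_2^j-\tfrac12\E C_{j,jj}(H_4^j+2H_2^j)+\tfrac14\E U_{jj}(H_4^j+4H_2^j)\Big\}\\
&+\tfrac12\sum_{j<k}\E\big(\varrho_{jk}^2-C_{j,kk}-C_{k,jj}+U_{jk}\big)H_2^jH_2^k\\
&+\sum_{j<k}\E\varrho_{jk}\,H_1^jH_1^k-\sum_{k\ge1}\E C_{k,0k}\,H_1^0(H_3^k+H_1^k).
\end{align*}

\noindent\textbf{Step 2: The coefficients.}
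Let $j,k\ge1$ be distinct. From \eqref{eq:gap}, $\E(v_0-v_j)\doteq\Delta$. Next, $G_{00}=1$ and $G_{0k}=\tilde\pi'\xi^k$. Up to terms $\prec\eps$, we have $G_{kk}=\sum_t\pi_t(\xi_t^k)^2$ and $G_{jk}=\sum_t\pi_t\xi^j_t\xi^k_t$. Expanding the square roots in $\varrho$ gives
\[
\E\varrho_{0k}\doteq-\tfrac12[S],\qquad\E\varrho_{jk}\doteq0,\qquad\E\varrho_{0k}^2\doteq\av K_\sim,\qquad\E\varrho_{jk}^2\doteq\av{K^2}.
\]
For $\E\varrho_{jk}$ we also use that the exact $G_{jk}$ has mean zero.

For all indices $i,l\ge0$, we have $U_{il}\doteq\sum_{t,s}\pi_t\pi_sW_{ts}^2\xi^i_t\xi^i_s\xi^l_t\xi^l_s$. Hence
\[
\E U_{00}\doteq\av{W^2},\quad\E U_{jj}\doteq\av{W^2(1+V)},\quad\E U_{0k}\doteq\av{W^2K},\quad\E U_{jk}\doteq\av{W^2K^2}.
\]

Finally, $C_{i,ll'}=p_{il}'Wp_{il'}$ with $p_{il}=MP_i(\pi\circ P_l'\one)$. These vectors have entries $\prec1/T$. Changing their entries by $\prec\sqrt\eps/T$ therefore changes $C_{i,ll'}$ by $\prec\eps^{3/2}$. To that accuracy, \eqref{eq:block} gives
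\begin{gather*}
p_{00}=M\pi,\qquad p_{0k}=\pi\circ\xi^k,\qquad p_{j0}=\tilde\pi\circ\xi^j,\\
p_{jk}=\pi\circ\xi^j\circ\xi^k,\qquad p_{jj}=M\pi+\pi\circ(\xi^j\circ\xi^j-\one).
\end{gather*}
Taking expectations,
\begin{gather*}
\E C_{j,jj}\doteq\E C_{0,00}+\av{WV},\qquad\E C_{0,kk}\doteq\av{WK},\qquad\E C_{j,00}\doteq\av{WK}_\sim,\\
\E C_{j,kk}\doteq\av{WK^2},\qquad\E C_{j,0j}\doteq[WS].
\end{gather*}
Every other coefficient with $l\ne l'$ is linear in one independent centered process, so its mean is $\doteq0$.

\medskip
\noindent\textbf{Step 3: Exchangeability.}
A polynomial that is symmetric in $\cN_0,\ldots,\cN_B$ and has mean zero is uncorrelated with the rank of $\cN_0$, and with the rank of $|\cN_0|$. We may therefore subtract from $\mathcal P$ the symmetric polynomial that gives coordinate $0$ the same coefficients as the others. What remains is
\begin{align*}
&\tfrac12\Delta H_2^0+\tfrac12\av{WV}(H_4^0+2H_2^0)-\tfrac14\av{W^2V}(H_4^0+4H_2^0)\\
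&\quad+\tfrac12\big\{\av{K(1-K)(1-W)^2}-\Delta\big\}\sum_{k\ge1}H_2^0H_2^k-H_1^0\sum_{k\ge1}\big\{\tfrac12[S]H_1^k+[WS](H_3^k+H_1^k)\big\}.
\end{align*}
For the symmetric test the last sum contributes nothing, by parity. The other integrals follow from
\[
\E(1_\cR H_n^0)=2\,\E(H_{n-1}\phi)(\cc),\qquad\sum_{k\ge1}\E(1_\cR H_m^0H_n^k)=-2\,\E(H_mH_{n-1}\phi)(\cc).
\]
The first identity holds for even $n\ge2$, because $(H_{n-1}\phi)'=-H_n\phi$. The second holds for $m,n\ge1$ both even and, in the equal-tail test, also for both odd.

To prove the second, consider the upper tail of the equal-tail test. Given $\cN_0=x$, the rejection probability $\Pro(\cc<x)$ is a polynomial in $1-\Phi(x)$. Its derivative in that variable is $-f_\cc(x)/\phi(x)$, where $f_\cc$ is the density of $\cc$. Multiplying the density of every $\cN_k$, $k\ge1$, by $1+uH_n$ changes $1-\Phi(x)$ at rate $(H_{n-1}\phi)(x)$ in $u$. Now differentiate at $u=0$ and integrate against $H_m\phi$. The lower tail contributes the same amount. The argument for the symmetric test is the same, with $|\cN_k|$ in place of $\cN_k$.

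The remaining polynomial thus integrates to
\[
m_1\Delta+(m_3-m_1)\av{WV}-\tfrac12(m_3+m_1)\av{W^2V}-(m_3-m_1)\big\{\av{K(1-K)(1-W)^2}-\Delta\big\},
\]
plus $m_1[S]+2m_3[WS]$ for the equal-tail test. Rearranging gives \eqref{eq:D}.\qed

\subsection{Proofs of the auxiliary results}

\begin{proof}[Proof of Proposition~\ref{prop:gmm}]
Put $\vartheta=\hat\theta-\theta_0$. Both examples can be written as $\hat\psi_t=\hat a'\{g_t(\hat\theta)-\hat G\vartheta\}$. In the restricted case $\hat a'\hat G\vartheta=0$, and in the unrestricted case $\hat a'\hat G\vartheta=-\vartheta_2$. Let $a$ and $G$ be the population counterparts of $\hat a$ and $\hat G$, so that $\psi_t=a'g_t(\theta_0)$.

Work on the event $|\vartheta|\le T^{-c}$. The first-order condition and the mean value theorem give $\vartheta\prec\tau$. A further expansion shows that each of $\vartheta$, $\hat G-G$ and $\hat a-a$ equals $\tau$ times a fixed linear function of $L$, plus a term $\prec\tau^2$. Substitute these expansions into
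\[
g_t(\hat\theta)-\hat G\vartheta=g_t(\theta_0)+\{\partial g_t(\theta_0)-G\}\vartheta-(\hat G-G)\vartheta+\tfrac12\partial^2g_t(\theta_0)[\vartheta,\vartheta]+\text{remainder},
\]
where the remainder is $\prec\tau^3$. Splitting $\partial^2g_t$ into its mean and its centered part gives Assumption~\ref{ass:est}.

In linear regression, let $\hat Q_x=T^{-1}\sum_tx_tx_t'$, and let $\vartheta^j$ be the change in the estimator in draw $j$. The residual bootstrap statistic is $z$ evaluated at the series
\[
(P_j\hat\psi)_t-\hat a'(x_tx_t'-\hat Q_x)\vartheta^j .
\]
Here $\vartheta^j$ is $\tau$ times a vector of linear forms, plus a term $\prec\tau^2$. The added term therefore has the structure of the correction in Assumption~\ref{ass:est}, with $L$ enlarged by these forms. So \eqref{eq:stoch} holds with $R_j$ even and $R_j'$ odd, and nothing else about estimation is used in the proofs.
\end{proof}

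\begin{proof}[Proof of Lemma~\ref{lem:mult}]
Part (i) of Assumption~\ref{ass:mult} is clear. For (ii), write the latent process as a moving average of white noise with kernel proportional to $e^{-2x^2}$, and truncate the kernel at $|x|\le m$. NY (proof of Theorem 2, Step 1) show that the resulting two-point process has mean squared error at most $Ce^{-cm^2}$. Take $m$ just below $(\log T)/2$.

The function $r_0$ is a convex combination of the functions $e^{-nx^2}$, $n\ge1$. The Gaussian multiplier is therefore a weighted sum of independent moving averages with kernels proportional to $e^{-2nx^2}$, and the same truncation applies.

For Gaussian multipliers, (iii) follows from $\|\xi_s-\xi_{s-1}\|_{2p}^2\le C_p/b$. For two-point multipliers, the sum in (iii) is at most a constant times the number of crossings of a fixed level by the latent process in a unit interval. For a Gaussian process with $C^\infty$ paths and variance bounded away from zero, this number has finite moments of all orders (Aza\"is and Wschebor, 2009, Chapter 3).

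In the two-point case, the Hermite expansion writes $K$ as a power series in the latent correlation with nonnegative coefficients, so $K\ge0$. The formulas for $V$ and $S$ follow from $\xi_t^2=1+\mu_3\xi_t$ in that case, and from Wick's formula in the Gaussian case.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
The variable $U=2\{1-\Phi(\cc)\}$ has mean $\alpha$ and variance at most $\alpha(2-\alpha)/(B+2)$. We have $m_3-3m_1=\E g(U)$, where $g(u)=(H_3\phi)(x)$ at $u=2\{1-\Phi(x)\}$. The function $g$ is bounded and continuous, positive on $(0,\alpha_*)$ and negative on $(\alpha_*,1)$. This proves the first claim.

Next, $g'(u)=H_4(x)/2\ge-3$. Also, $g$ is concave on $[0,\alpha_*]$ with $g(0)=0$. For $\alpha<\alpha_*$ it follows that
\[
\E g(U)\ge g(\alpha)-\tfrac12\{3+g(\alpha)/\alpha\}\sqrt{\alpha(2-\alpha)/(B+2)} .
\]
At $\alpha=0.05$ we have $g(\alpha)>0.096$, and the subtracted term is below $0.086$ when $B\ge79$.
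\end{proof}

\end{document}
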